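\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\title[The $L^2$-Alexander invariant and the unknot]{A short proof that the $L^2$-Alexander invariant detects the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Aribi showed that only the unknot has trivial $L^2$-Alexander invariant. We deduce this from one matrix identity and one convexity inequality. The only input from $3$-manifold topology is that the longitude of a non-trivial knot has infinite order.
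\end{abstract}

\maketitle

\section{Introduction}

In 2006, Li and Zhang \cite{LZ} attached to a knot $K$ a function $\Delta^{(2)}_K$, its $L^2$-Alexander invariant. Like the Alexander polynomial, it is the determinant of a Fox matrix. The knot group is not abelianized, however, and the determinant is that of Fuglede and Kadison.

In 2013, Ben Aribi \cite{BA} proved that this invariant detects the unknot. His argument has two cases, supplied by geometrization. If the exterior of $K$ has a hyperbolic piece, the volume formula of L\"uck and Schick \cite{LS} gives $\Delta^{(2)}_K(1)>1$. Otherwise $K$ is built from the unknot by connected sums and cablings, and he computes the effect of both operations. Dubois, Friedl and L\"uck \cite{DFL} then gave a second proof, which keeps the first case and treats the other by a formula for graph manifolds.

In 2015, Liu \cite{Liu} and Friedl--L\"uck \cite{FL} showed that the invariant even determines the genus. This yields a third proof, resting on the virtual fibering theorems of Agol, Wise and Przytycki--Wise.

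In this article, we give a proof that treats all knots at once and needs none of these results.

\begin{thm}[Main theorem; Ben Aribi]\label{main}
A knot $K\subset S^3$ has trivial $L^2$-Alexander invariant, that is, $\big(t\mapsto\Delta^{(2)}_K(t)\big)=(t\mapsto 1)$, if and only if it is the unknot.
\end{thm}

The theorem follows from two facts. In their statement, $\Det$ is the regular Fuglede--Kadison determinant, and $\psi_t$ is the twist by the abelianization that appears in the definition of the invariant.

\begin{thm}\label{two facts}
Let $K$ be a knot with group $G$, and let $P$ be a Wirtinger presentation of $G$.

(1) If $K$ is non-trivial, there is a square matrix $B$ over $\Z[G]$ such that
\[
\Delta^{(2)}_{K,P}(t)=\max(1,t)\cdot\Det\psi_t(B)\qquad\text{for all }t>0.
\]

(2) For every square matrix $B$ over $\C[G]$, the function $V(t)=\Det\psi_t(B)$ satisfies
\[
V(s)^2\leqslant V(st)\,V(s/t)\qquad\text{for all }s,t>0.
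\]
\end{thm}

Indeed, a non-trivial knot with trivial invariant would give $V(t)=t^m/\max(1,t)$ for some integer $m$, and this violates (2) at $s=1$, $t=2$.

Both facts have close predecessors. Part (1) is the formula of Dubois and Wegner \cite[Theorem 3.5]{DW} for presentations of deficiency one, applied after the longitude is adjoined as a generator. The column operation behind it is classical, cf.\ \cite{Wa}. Part (2) was proved for residually finite groups by Liu \cite[Section 5]{Liu}, who approximates by Mahler measures. We obtain it for all groups from the subharmonicity of $\ln\Det$, which goes back to Brown \cite{Br} (see also \cite{RV}), and from the rotation invariance observed in \cite[Section 6]{LZ}. The Laplacian computation we use is the standard one in the theory of Brown measures, cf.\ \cite[Section 2]{HS}. An algebraic relative of these two facts is Kielak's work on polytopes of groups of deficiency one \cite{Ki}. Our contribution is the observation that the longitude and convexity together detect the unknot, which we have not seen in the literature. We prove both facts in full.

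Section \ref{prelim} collects the definitions. Sections \ref{longitude} and \ref{convexity} establish the two parts of Theorem \ref{two facts}, and Section \ref{detection} deduces Theorem \ref{main}. Section \ref{open} raises two questions.

\section{Preliminaries}\label{prelim}

\subsection{Knots and their groups}

Let $K\subset S^3$ be an oriented knot, $M_K$ its exterior and $G=\pi_1(M_K)$. Let $\alpha\colon G\to\Z$ be the linking number with $K$. We fix a Wirtinger presentation
\[
P=\langle g_1,\ldots,g_k\mid r_1,\ldots,r_{k-1}\rangle
\]
of $G$. Its generators are meridians, so $\alpha(g_j)=1$. The class $\lambda\in G$ of a preferred longitude satisfies $\alpha(\lambda)=0$. We use the following textbook consequence of the loop theorem.

\begin{prop}[{\cite[Proposition 3.17]{BZ}}]\label{dehn}
If $K$ is non-trivial, then the homomorphism $\Z^2\cong\pi_1(\partial M_K)\to G$ is injective. In particular, $\lambda$ has infinite order.
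\end{prop}

\subsection{Fox calculus}

The Fox derivatives of words in $g_1,\ldots,g_k$ are determined by $\partial g_i/\partial g_j=\delta_{ij}$ and $\partial(vw)/\partial g_j=\partial v/\partial g_j+v\,\partial w/\partial g_j$. We always take their images in $\Z[G]$. By induction on length, every word $w$ satisfies the fundamental formula
\begin{equation}\label{fox}
\sum_{j=1}^k\frac{\partial w}{\partial g_j}\,(g_j-1)=w-1\qquad\text{in }\Z[G].
\end{equation}

\subsection{The Fuglede--Kadison determinant}

The bounded operators on $\ell^2(G)^n$ that commute with the left action of $G$ form a von Neumann algebra. It has the faithful positive trace $\tr T=\sum_{i=1}^n\langle Te_i,e_i\rangle$, where $e_i$ is the neutral element of $G$ placed in the $i$-th coordinate. An $n\times n$ matrix $M$ over $\C[G]$ defines an element $R_M$ of this algebra, by right multiplication on row vectors.

Let $\mu$ be the spectral measure of $R_M^*R_M$ with respect to $\tr$. The \emph{regular Fuglede--Kadison determinant} of $M$ is
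\begin{equation}\label{det}
\Det M=\exp\Big(\frac12\int_{[0,\infty)}\ln x\,d\mu(x)\Big)
=\lim_{\varepsilon\to0^+}\exp\Big(\frac12\tr\ln(R_M^*R_M+\varepsilon\,\Id)\Big).
\end{equation}
Here $\ln 0=-\infty$ and $\exp(-\infty)=0$, and the second equality is monotone convergence. If $R_M$ is injective, then $\Det M$ is the number $\det_{\mathcal N(G)}(R_M)$ of \cite{Lu,BA}. Otherwise $\mu$ has an atom at $0$, and $\Det M=0$.

\begin{prop}\label{rules}
Let $M$ and $N$ be square matrices over $\C[G]$.

(1) If they have the same size, then $\Det(MN)=\Det M\cdot\Det N$.

(2) A block triangular matrix with diagonal blocks $M$ and $N$ has determinant $\Det M\cdot\Det N$.

(3) If $g\in G$ has infinite order and $t>0$, then $\Det(tg-1)=\max(1,t)$.
\end{prop}

\begin{proof}
Parts (1) and (2) are the standard rules for this determinant \cite[Theorem 3.14]{Lu}, stated in the present form in \cite[Section 2]{DFL}. For (3), we have $\tr R_g^j=0$ for all $j\neq0$, so the spectral measure of the unitary $R_g$ is uniform on the circle. By Jensen's formula,
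\[
\ln\Det(tg-1)=\frac1{2\pi}\int_0^{2\pi}\ln|te^{i\theta}-1|\,d\theta=\ln\max(1,t).\qedhere
\]
\end{proof}

\subsection{The $L^2$-Alexander invariant}

For $t\in\C^*$, let $\psi_t$ be the algebra automorphism of $\C[G]$ given by $g\mapsto t^{\alpha(g)}g$. We apply it to matrices entry by entry.

\begin{defn}
Let $A=(\partial r_i/\partial g_j)_{1\leqslant i\leqslant k-1,\ 2\leqslant j\leqslant k}$. For $t>0$, put
\[
\Delta^{(2)}_{K,P}(t)=\Det\psi_t(A).
\]
Let $X_K$ be the set of $t>0$ for which $R_{\psi_t(A)}$ is injective. The \emph{$L^2$-Alexander invariant} $\Delta^{(2)}_K$ is the restriction of $\Delta^{(2)}_{K,P}$ to $X_K$, up to multiplication by $t^m$ with $m\in\Z$.
\end{defn}

This is the knot invariant of \cite{LZ,BA}; neither it nor $X_K$ depends on $P$. In \cite{BA} the same operator is written as the transposed matrix acting on columns, and its injectivity is called Property $\mathcal I$. Complex values of $t$ add nothing, by \eqref{rotation} below. Note that $\Delta^{(2)}_{K,P}$ vanishes outside $X_K$.

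We call the invariant \emph{trivial} if it is defined somewhere and there is an $m\in\Z$ with $\Delta^{(2)}_{K,P}(t)=t^m$ for all $t\in X_K$. It is now known that $X_K$ is always the whole of $\R_{>0}$ \cite[Theorem 1.2]{Liu}, but we will not use this.

\section{The $L^2$-Alexander invariant of a non-trivial knot}\label{longitude}

We make the Fox matrix square by adding a row for the longitude, instead of deleting a column.

\begin{proof}[Proof of Theorem \ref{two facts} (1)]
Let $r_0$ be a word in the generators that represents $\lambda$. Consider the $k\times k$ matrices
\[
B=\Big(\frac{\partial r_i}{\partial g_j}\Big)_{0\leqslant i\leqslant k-1,\ 1\leqslant j\leqslant k}
\qquad\text{and}\qquad
E=\begin{pmatrix}
g_1-1&0&\cdots&0\\
g_2-1&1&&0\\
\vdots&&\ddots&\\
g_k-1&0&&1
\end{pmatrix}.
\]
In $G$ we have $r_0=\lambda$ and $r_1=\cdots=r_{k-1}=1$. Hence \eqref{fox} gives
\[
BE=\begin{pmatrix}\lambda-1&*\\0&A\end{pmatrix}.
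\]
Apply $\psi_t$, which sends $g_1$ to $tg_1$ and fixes $\lambda$. By Proposition \ref{rules} (1) and (2),
\begin{equation}\label{identity}
\Det\psi_t(B)\cdot\Det(tg_1-1)=\Det(\lambda-1)\cdot\Delta^{(2)}_{K,P}(t).
\end{equation}
The element $g_1$ has infinite order because $\alpha(g_1)=1$, and $\lambda$ has infinite order by Proposition \ref{dehn}. So $\Det(tg_1-1)=\max(1,t)$ and $\Det(\lambda-1)=1$, by Proposition \ref{rules} (3).
\end{proof}

\begin{rem}
This is the only place where knottedness enters. For the unknot we have $\lambda=1$, and both sides of \eqref{identity} are zero.
\end{rem}

\section{Convexity of twisted determinants}\label{convexity}

A subharmonic function of $z$ that does not depend on $\operatorname{Im}z$ is convex in $\operatorname{Re}z$. We apply this to the regularized determinant in \eqref{det}.

\begin{proof}[Proof of Theorem \ref{two facts} (2)]
Fix $\varepsilon>0$. For $z=x+iy\in\C$, put
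\[
T(z)=R_{\psi_{e^z}(B)},\qquad H(z)=T(z)^*T(z)+\varepsilon\,\Id,\qquad u(z)=\tr\ln H(z).
\]
The function $T$ is a finite sum $\sum_j e^{jz}T_j$ with constant operators $T_j$. It is therefore holomorphic, and we write $T'$ for its derivative.

First, $u$ does not depend on $y$. Let $U_y$ be the unitary operator acting by $g\mapsto e^{iy\alpha(g)}g$ on each copy of $\ell^2(G)$. Since $U_yR_hU_y^{-1}=e^{iy\alpha(h)}R_h$ for $h\in G$, we have
\begin{equation}\label{rotation}
T(x+iy)=U_y\,T(x)\,U_y^{-1}.
\end{equation}
The same relation then holds for $\ln H$. As $U_y$ fixes the vectors $e_i$ that define the trace, $u(x+iy)=u(x)$.

Secondly, $u$ is subharmonic. Near a given point, choose a constant $c>\|H\|$ and expand $\ln H=(\ln c)\,\Id-\sum_{j\geqslant1}(\Id-H/c)^j/j$. Since $\|\Id-H/c\|\leqslant1-\varepsilon/c$, we may differentiate term by term under the trace. This gives $du=\tr(H^{-1}dH)$, so $u$ is smooth. Now $\partial_zH=T^*T'$ and $\partial_{\bar z}H=(T')^*T$. Therefore $\partial_zu=\tr(H^{-1}T^*T')$ and
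\begin{align*}
\partial_{\bar z}\partial_zu
&=\tr\big(H^{-1}(T')^*T'\big)-\tr\big(H^{-1}(T')^*\,TH^{-1}T^*\,T'\big)\\
&=\tr\big(W^*(\Id-SS^*)W\big),
\end{align*}
where $S=TH^{-1/2}$ and $W=T'H^{-1/2}$. We have $S^*S=\Id-\varepsilon H^{-1}\leqslant\Id$. Hence $\|S\|\leqslant1$, and the last trace is non-negative.

It follows that $\partial_x^2u=4\,\partial_{\bar z}\partial_zu\geqslant0$, so $u$ is convex on $\R$. In particular,
\[
u(\ln s)\leqslant\tfrac12u(\ln s+\ln t)+\tfrac12u(\ln s-\ln t).
\]
Exponentiate and let $\varepsilon\to0^+$. Since $e^{u(x)/2}\to V(e^x)$ by \eqref{det}, we obtain $V(s)^2\leqslant V(st)V(s/t)$.
\end{proof}

\section{Detection of the unknot}\label{detection}

\begin{cor}\label{inequality}
Let $K$ be a non-trivial knot. Then $\Delta^{(2)}_{K,P}$ is either identically zero or everywhere positive, and
\[
\Delta^{(2)}_{K,P}(t)\,\Delta^{(2)}_{K,P}(1/t)\geqslant t\cdot\Delta^{(2)}_{K,P}(1)^2\qquad\text{for all }t\geqslant1.
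\]
\end{cor}

\begin{proof}
By Theorem \ref{two facts}, we have $\Delta^{(2)}_{K,P}(t)=\max(1,t)V(t)$ with $V(s)^2\leqslant V(st)V(s/t)$. If $V(s)>0$ for one $s$, this forces $V(st)>0$ for every $t>0$. The stated inequality is the case $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The unknot has the Wirtinger presentation $\langle g_1,g_2\mid g_1g_2^{-1}\rangle$. Here $A=(-1)$, so the invariant is the constant function $1$ on $\R_{>0}$.

Conversely, suppose that a non-trivial knot $K$ has trivial invariant, say $\Delta^{(2)}_{K,P}(t)=t^m$ on $X_K$. Then $\Delta^{(2)}_{K,P}$ is positive somewhere, hence everywhere by Corollary \ref{inequality}. Thus $X_K=\R_{>0}$. The inequality of the corollary at $t=2$ now reads $2^m\cdot2^{-m}\geqslant2$, a contradiction.
\end{proof}

\section{Open questions}\label{open}

We do not know the answers to the following questions.

(1) Let $K$ be a non-trivial knot of genus $g$. By \cite[Theorem 1.2]{Liu}, the function $x\mapsto\ln\Delta^{(2)}_{K,P}(e^x)$ is finite, and its asymptotic slopes differ by $2g$. Our proof shows that it is the sum of $\max(0,x)$ and a convex function. Its slope therefore jumps at $x=0$ by an amount between $1$ and $2g$. The jump equals $2g$ when the exterior of $K$ is a graph manifold \cite{BA,DFL}. What is it for a hyperbolic knot, such as the figure-eight knot?

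(2) Our argument uses only the boundary of a Seifert surface. Can one use the whole surface to show, in a similarly elementary way, that the invariant determines the genus?

\begin{thebibliography}{DFL}

\bibitem[BA]{BA} F. Ben Aribi, \emph{The $L^2$-Alexander invariant detects the unknot}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 683--708; arXiv:1311.7342.

\bibitem[Br]{Br} L. G. Brown, \emph{Lidskii's theorem in the type II case}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. \textbf{123}, Longman, 1986, 1--35.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter Studies in Mathematics \textbf{5}, de Gruyter, 2003.

\bibitem[DFL]{DFL} J. Dubois, S. Friedl and W. L\"uck, \emph{The $L^2$-Alexander torsion of $3$-manifolds}, J. Topol. \textbf{9} (2016), 889--926; arXiv:1410.6918.

\bibitem[DW]{DW} J. Dubois and C. Wegner, \emph{$L^2$-Alexander invariant for knots}, arXiv:1303.6456.

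\bibitem[FL]{FL} S. Friedl and W. L\"uck, \emph{The $L^2$-torsion function and the Thurston norm of $3$-manifolds}, Comment. Math. Helv. \textbf{94} (2019), 21--52; arXiv:1510.00264.

\bibitem[HS]{HS} U. Haagerup and H. Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. \textbf{100} (2007), 209--263.

\bibitem[Ki]{Ki} D. Kielak, \emph{The Bieri--Neumann--Strebel invariants via Newton polytopes}, Invent. Math. \textbf{219} (2020), 1009--1068.

\bibitem[LZ]{LZ} W. Li and W. Zhang, \emph{An $L^2$-Alexander invariant for knots}, Commun. Contemp. Math. \textbf{8} (2006), 167--187.

\bibitem[Liu]{Liu} Y. Liu, \emph{Degree of $L^2$-Alexander torsion for $3$-manifolds}, Invent. Math. \textbf{207} (2017), 981--1030; arXiv:1509.08866.

\bibitem[Lu]{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Ergeb. Math. Grenzgeb. (3) \textbf{44}, Springer, 2002.

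\bibitem[LS]{LS} W. L\"uck and T. Schick, \emph{$L^2$-torsion of hyperbolic manifolds of finite volume}, Geom. Funct. Anal. \textbf{9} (1999), 518--567.

\bibitem[RV]{RV} T. Ransford and M. Valley, \emph{Subharmonicity in von Neumann algebras}, Studia Math. \textbf{170} (2005), 219--226.

\bibitem[Wa]{Wa} M. Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology \textbf{33} (1994), 241--256.

\end{thebibliography}

\end{document}
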